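\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theoremm}{Theorem}
\renewcommand{\thetheoremm}{\Alph{theoremm}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\cov}{T_{\mathrm{cov}}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\numberwithin{equation}{section}

\title{Lower deviations of the cover time of the two-dimensional torus}
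\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the speed of the lower large deviations of the cover time of $(\Z/N\Z)^2$. Minus the logarithm of the probability that simple random walk covers the torus by time $tN^2$ is of order $N^2t^{-1/4}e^{-\sqrt{\pi t}}$, uniformly from linear times up to the window of typical fluctuations. At a fraction $\gamma$ of the typical cover time this order is $N^{2(1-\sqrt\gamma)}/\sqrt{\log N}$, which replaces the factor $N^{o(1)}$ of \cite{CGPV} by a constant. We also show that early covering forces the square root of the local times to be flat on an explicit scale. The lower bound uses a stationary self-repelling walk and an insertion of loops.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

The cover time of a graph is the time a random walk needs to visit all its vertices. On the two-dimensional torus it is an extreme value of a log-correlated field, and its typical behaviour is now known in great detail. The leading order was found in \cite{DPRZ} and the second order in \cite{BK,Abe}. Tightness in related geometries was obtained in \cite{BRZ,LS24}, and limit laws in \cite{LS26,Zhou,DRZ}. Much less is known about the probability of covering the torus well before the typical time. Its logarithm has been computed only up to a factor $N^{o(1)}$ \cite{CGPV}. In this paper we compute it up to a constant factor, in every regime.
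\medskip

Let $(X_s)_{s\ge0}$ be the continuous time simple random walk on $\T_N=(\Z/N\Z)^2$ with total jump rate one. Under $\prob$ it starts from a uniform point. Its local times and its cover time are
\[
\ell_T(x):=\int_0^T\indic{X_s=x}\,ds,\qquad \cov:=\inf\{T:\ \ell_T(x)>0\text{ for all }x\in\T_N\}.
\]
The law of $\cov$ does not depend on the starting point. Define
\begin{equation}\label{eq:defL}
\theta(R):=\frac1{\sqrt\pi}\Big(2\log R-\frac12\log\log R\Big),\qquad L(t):=t^{1/8}e^{\sqrt{\pi t}/2}.
\end{equation}
The typical value of $\sqrt{\cov/N^2}$ is $\theta(N)+O(1)$, and $\theta(L(t))=\sqrt t+O(1)$ as $t\to\infty$. Thus $L(t)$ is the size of a region that a local time $t$ per site is just able to cover.

\begin{theorem}\label{th:main}
There exist $c,C\in(0,\infty)$ such that for all $t\ge1$ and $N\ge CL(t)$,
\[
\exp\Big(-C\frac{N^2}{L(t)^2}\Big)\le\prob\big(\cov\le tN^2\big)\le\exp\Big(-c\frac{N^2}{L(t)^2}\Big).
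\]
\end{theorem}

Our second result describes the walk conditioned on this event. For $R\le N/24$, let $k=\lfloor N/(12R)\rfloor$ and cut the torus into a grid of $n=k^2$ rectangles $Q_1,\dots,Q_n$ with side lengths $\lfloor N/k\rfloor$ or $\lceil N/k\rceil$. We call this the \emph{grid of scale $R$}. Let $\bar\ell_i$ be the average of $\ell_{tN^2}$ over $Q_i$.

\begin{theorem}\label{th:flat}
There exists $C<\infty$ such that for all $t\ge1$ and $N\ge CL(t)$, the grid of scale $L(t)$ satisfies
\[
\prob\Big(\frac1n\sum_{i=1}^n\Big|\sqrt{\bar\ell_i}-\sqrt t\Big|>C\ \Big|\ \cov\le tN^2\Big)\le e^{-N^2/L(t)^2}.
\]
\end{theorem}

Substituting in \eqref{eq:defL}, Theorem \ref{th:main} gives both the speed of the large deviations and the left tail at the scale of the limit law. We write $a\asymp b$ when $a/b$ is bounded away from zero and infinity.

\begin{corollary}\label{cor}
(i) For each $\gamma\in(0,1)$, as $N\to\infty$,
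\[
-\log\prob\Big(\cov\le\gamma\,\frac4\pi N^2(\log N)^2\Big)\asymp\frac{N^{2(1-\sqrt\gamma)}}{\sqrt{\log N}}.
\]
(ii) There exists $C$ such that, uniformly in $N$ and $C\le u\le\theta(N)/2$,
\[
-\log\prob\Big(\sqrt{\cov/N^2}\le\theta(N)-u\Big)\asymp e^{\sqrt\pi\,u}.
\]
\end{corollary}

\begin{remark}\label{rem:discrete}
Theorem \ref{th:main} and Corollary \ref{cor} also hold for the discrete time walk; see the end of Section \ref{sec:proofs}. We expect the ratio of the two sides in Corollary \ref{cor} (i) to converge, but we do not prove this.
\end{remark}

\subsection{Relation with other works}

Benjamini, Gurel-Gurevich and Morris \cite{BGM} proved that covering a graph of bounded degree in linear time is exponentially unlikely. For the torus, Theorem \ref{th:main} with $t$ fixed gives the order of the exponential rate as a function of $t$. The closest earlier result is due to Comets, Gallesco, Popov and Vachkovskaia.

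\begin{theoremm}[\cite{CGPV}]\label{thm:CGPV}
For the discrete time walk and each $\gamma\in(0,1)$,
\[
\prob\Big(\cov\le\gamma\,\frac4\pi N^2(\log N)^2\Big)=\exp\big(-N^{2(1-\sqrt\gamma)+o(1)}\big).
\]
\end{theoremm}

Collin and Popov \cite{CP26} recently studied deviation probabilities of more general global events for independent planar excursions. In dimensions three and higher, sharp asymptotics are known for a range of $\gamma$ \cite{LSX}. To our knowledge, the speed in dimension two was not known beyond the exponent in Theorem \ref{thm:CGPV}.

Our upper bound shares with \cite{CGPV} the decoupling of many boxes by the soft local times of Popov and Teixeira \cite{PT}. We need the error of this decoupling at the scale of the central limit theorem, as Comets and Popov \cite{CP17} did for a single disc, and we need it jointly over all the boxes. The lower bound requires a new strategy. Covering the boxes one at a time confines the walk to each of them for a time $tL(t)^2$. This costs $e^{-ct}$ per box, and so loses a factor $t$ in the exponent.
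\medskip

Our choice of variable follows the construction of Brownian multiplicative chaos by Jego \cite{Jego}. There, the object which plays the role of a log-correlated Gaussian field, and which gets exponentiated, is the \emph{square root} of the local times. Along concentric circles it is a zero-dimensional Bessel process, so that its increments are of order one whatever its height. Moreover, what happens deep inside a disc forgets the endpoints of the excursions. We prove a lattice estimate resembling these two properties, valid for two different centres (Lemma \ref{lem:two}). It makes the exponential of the square root integrable, which yields the upper bound. For the lower bound we show that the square root can be flattened, and then raised locally, at the price one would pay for a Gaussian field.

For Gaussian fields, a similar flattening governs the small deviations of the chaos of a field with zero average \cite{LRV,BOW}. We do not use these results.

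Besides standard random walk estimates and \cite{PT}, we rely on the following result, taken from two preprints of Louidor and Saglietti. Let $U=\{x\in\Z^2:|x|<4R\}$ and contract its outer boundary to one vertex $\partial$. Run the walk which starts from $\partial$ and crosses each edge at rate $1/4$. Let $\tau_R^*$ be the time it spends at $\partial$ before covering $U$.

\begin{theoremm}[Theorem 2.1 of \cite{LS24}; Theorems I and IV of \cite{LS26}]\label{thm:LS}
As $R\to\infty$, the variables $\sqrt{\tau^*_R}-\theta(R)$ are tight. The last visited vertex, divided by $4R$, converges in law to a sample from the normalised critical Liouville measure of the unit disc.
\end{theoremm}

We have rescaled time to match our jump rates. Of the second statement we use only that the limit law charges every nonempty open subset of the disc.

\subsection{Organisation of the paper}

Section \ref{sec:prelim} compares the excursions of a walk in a disc with a Poisson process of paths. Section \ref{sec:tails} turns Theorem \ref{thm:LS} into tail estimates for the intensity at which this Poisson process covers a disc. Section \ref{sec:decoupling} shows that, on the covering event, the local times $\bar\ell_i$ dominate independent copies of this intensity, up to an average error of order $\sqrt t$. This is all that is needed for the upper bound.

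The lower bound has three stages. In Section \ref{sec:flatten} we change the law of the walk so that it is repelled by its own past. With a suitable long-range repulsion, the square root of the local times becomes flat at scale $L(t)$, at a bounded cost per box. The computation is possible because such walks have an explicit Gaussian stationary measure, a fact that we borrow from Tarr\`es, T\'oth and Valk\'o \cite{TTV} and Horv\'ath, T\'oth and Vet\H{o} \cite{HTV}.

Some sites are still unvisited after this stage. In Section \ref{sec:insert} we reach them by inserting loops in the trajectory, an operation which can only enlarge its range. A box receives of order $t$ excursions, and hiding $u\sqrt t$ loops among them costs only $e^{-Cu^2}$. The few boxes that remain are covered one at a time in Section \ref{sec:proofs}, where the theorems are proved. Two lemmas are deferred to the appendices.
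\medskip

\textbf{Notations:} We denote by
\begin{enumerate}
\item[--] $D(y,r)$ the set of lattice points at Euclidean distance less than $r$ from $y$, and $\partial U$ the outer boundary of a set $U$;
\item[--] $\prob_x$ the law of the walk started at $x$, and $G_U$ the Green function of the walk killed on leaving $U$;
\item[--] $\Delta f(x)=\frac14\sum_{x'\sim x}(f(x')-f(x))$ the generator, $\nabla f$ the gradient along edges, and $\langle f,g\rangle=\sum_xf(x)g(x)$;
\item[--] $|m|$ the total mass of a measure $m$.
\end{enumerate}
The constants $c,C$ are positive and may change between occurrences. Numbered constants are fixed within a proof. No constant depends on $N$, $R$ or $t$. In Sections \ref{sec:prelim}--\ref{sec:insert}, $R$ and $t$ are larger than a suitable constant. We refer to \cite{LL} for the Harnack inequality, difference estimates, gambler's ruin and the asymptotics of the potential kernel.

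\section{Preliminaries}\label{sec:prelim}

\subsection{Cells and hitting probabilities}

The \emph{cell} of scale $R$ centred at a lattice point $y$ consists of the discs
\[
B=D(y,R)\ \subset\ A=D(y,2R)\ \subset\ A'=D(y,3R)\ \subset\ U=D(y,4R).
\]
Let $\Gamma$ be the inner boundary of $A'$, and let $\Gamma^+=\{x:2.4R\le|x-y|\le3.6R\}$. For $E\in\{A,A'\}$ and $z\in E$, let $e_E(z)$ be the probability that the jump chain started at $z$ leaves $U$ before returning to $E$. We abbreviate $\mathsf e=e_{A'}$, a measure on $\Gamma$. Recall that
\begin{equation}\label{eq:green}
|e_A|\asymp|\mathsf e|\asymp1,\qquad G_U(x,x')\le C\log\frac{CR}{1+|x-x'|},\qquad \sum_ze_A(z)G_U(z,x)=1\quad(x\in A).
\end{equation}
For $w\in U\setminus A$ and $z$ in the support of $e_A$, set
\[
g(w,z):=\frac{\prob_w(X\text{ first enters $A$ at $z$, before leaving }U)}{e_A(z)}.
\]
For $I\subset\Gamma$ and $x\in\partial U$, let $\eta_I(x)$ be the probability that the first visit to $A'\cup U^c$ at a positive time of the jump chain started at $x$ takes place in $I$. We put $\eta_I=0$ outside $\partial U$.

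\begin{lemma}\label{lem:hit}
Uniformly in $z$ and in $w,w'\in\Gamma^+$,
\begin{equation}\label{eq:g}
\sum_{x\in\Gamma}\mathsf e(x)g(x,z)=1,\qquad g(w,z)\asymp1,\qquad|g(w,z)-g(w',z)|\le C\frac{|w-w'|}R.
\end{equation}
Moreover, $\sum_x\eta_I(x)=\mathsf e(I)$ and $\eta_I\le C/R$ for all $I\subset\Gamma$.
\end{lemma}

\begin{proof}
Cut a path escaping from $z$ to $U^c$ at its last visit to $A'$ and reverse the first part. This gives the identity in \eqref{eq:g}. The function $g(\cdot,z)$ is nonnegative and harmonic in $U\setminus A$, so the two estimates follow from this identity, the Harnack inequality and the difference estimates. The formula for the mass of $\eta_I$ is another path reversal. The bound on $\eta_I$ is gambler's ruin.
\end{proof}

\subsection{Approximation of excursions by Poisson processes}

Let $m$ be the measure $\sum_ze_A(z)\prob_z$ on paths stopped on leaving $U$. The \emph{reference process} of the cell is a Poisson process $\Pi$ of pairs (path, level) with intensity $m\otimes ds$, $s\ge0$. We write $\Pi_s$ for the collection of paths of level at most $s$. By \eqref{eq:green}, its mean local time at each site of $A$ is $s$. Let
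\[
\tau_R:=\inf\{s:\ \Pi_s\text{ visits every site of }B\}.
\]

The \emph{excursions} of a trajectory in the cell are its successive portions running from an entrance into $A'$ to the next exit from $U$. They are counted from the first time the trajectory is outside $U$. We denote their starting points by $w_1,w_2,\ldots\in\Gamma$.

Order the points of $\Gamma$ by angle and let $I_1\subset\dots\subset I_q=\Gamma$ be the initial segments. Then $q\asymp R$, and consecutive points are at bounded distance. For a function $h$ of subsets of $\Gamma$, write
\[
\Av_Ih(I):=\frac12h(\Gamma)+\frac1{2q}\sum_{p=1}^qh(I_p).
\]
This is an average with respect to a probability measure, so Jensen's inequality applies to it.

\begin{lemma}\label{lem:coupling}
Consider finitely many cells of scale $R$ whose discs $U$ are disjoint. Consider a process which enters these discs by nearest-neighbour steps and which, given its past, moves as simple random walk inside them. One can construct the process jointly with
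\begin{enumerate}
\item[--] mutually independent reference processes, one for each cell;
\item[--] standard exponential weights $\xi_1,\xi_2,\dots$ for each cell, independent of each other and of the process,
\end{enumerate}
so that the following holds in each cell, for all $k\ge0$ and $s\ge0$ simultaneously. Put
\[
\nu(I):=\sum_{j\le k}\xi_j\indic{w_j\in I},\qquad\delta(s):=C_0\Av_I|\nu(I)-s\,\mathsf e(I)|,
\]
where $C_0$ is a universal constant. Then the set of sites of $A$ visited by the first $k$ excursions contains the one visited by $\Pi_{s-\delta(s)}$, and is contained in the one visited by $\Pi_{s+\delta(s)}$.
\end{lemma}

\begin{proof}
Call the \emph{outcome} of an excursion its part after the first entrance into $A$, or a cemetery point if it misses $A$. Extend $m$ by giving mass one to the cemetery. Given the past, the outcome of the $j$-th excursion has a density with respect to $m$, equal to $g(w_j,z)$ on paths that start at $z$.

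We generate the outcomes by soft local times \cite[Section 4]{PT}. When an excursion begins, we raise the current soft local time of its cell by the smallest multiple $\xi_j$ of this density which catches a new point of $\Pi$. That point is the outcome, and the rest of the excursion is sampled from its conditional law. By \cite[Proposition 4.1]{PT}, the outcome has the right law and $\xi_j$ is an independent standard exponential variable. The points not yet caught, lowered by the soft local time, form an independent copy of $\Pi$. By induction, this gives the stated joint law.

The first $k$ outcomes, other than the cemetery, are therefore the paths of $\Pi$ whose level is at most $\sum_w\nu(w)g(w,z)$, where $z$ is the starting point of the path. By \eqref{eq:g} and summation by parts along $\Gamma$,
\[
\Big|\sum_w\nu(w)g(w,z)-s\Big|=\Big|\sum_w(\nu-s\mathsf e)(w)\,g(w,z)\Big|\le C|(\nu-s\mathsf e)(\Gamma)|+\frac CR\sum_{p=1}^q|(\nu-s\mathsf e)(I_p)|.
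\]
The right hand side does not depend on $z$, and is at most $\delta(s)$ for a suitable $C_0$.
\end{proof}

\section{Tail estimates}\label{sec:tails}

The aim of this section is the following proposition.

\begin{proposition}\label{prop:tails}
For all large $R$ and all $u\ge0$,
\begin{align}
\prob\big(\sqrt{\tau_R}\le\theta(R)-u\big)&\le Ce^{-cu^2},\label{eq:left}\\
\prob\big(\sqrt{\tau_R}>\theta(R)+u\big)&\le Ce^{-cu^{2/3}}.\label{eq:right}
\end{align}
\end{proposition}

Both bounds come from one inequality. It says that across one scale the square root of the level makes a sub-Gaussian step, whose size does not depend on the level, and that disjoint cells are independent after this step. Write $f_R(h)=\prob(\sqrt{\tau_R}\le h)$.

\begin{lemma}\label{lem:two}
For all large $R$, all real $h$ and all $v\ge0$,
\[
f_{20R}(h)\le f_R(h+v)^2+Ce^{-cv^2}.
\]
\end{lemma}

\begin{proof}
We may assume $h>0$. Let $s=h^2$. Consider the cell of scale $20R$ at the origin and the two cells of scale $R$ centred at $(\pm\lfloor10R\rfloor,0)$. The small cells and their outer boundaries lie in $D(0,20R)$. Run the paths of $\Pi_s$ for the large cell one after another, and apply Lemma \ref{lem:coupling} to all their excursions in the small cells.

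After each such excursion, a path terminates before the next one with probability at least $c$. Hence, in each small cell, $\nu(I)$ is the sum of a Poisson number, of mean at most $Cs$, of i.i.d.\ terms with uniformly exponential tails. Its mean is $s\sum_x\eta_I(x)=s\,\mathsf e(I)$. It follows that
\[
\E e^{\lambda(\nu(I)-s\mathsf e(I))}\le e^{Cs\lambda^2},\qquad|\lambda|\le c.
\]
By Jensen's inequality, $\E e^{\lambda\delta(s)}\le2e^{Cs\lambda^2}$ for $0\le\lambda\le c$. Therefore
\[
\prob(\delta(s)>2hv+v^2)\le2e^{-cv^2}.
\]
Suppose that this event fails in both small cells and that $\Pi_s$ covers $D(0,20R)$. Then the two independent reference processes both cover their disc $B$ by level $(h+v)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tails}]
Consider the excursions from $\partial$ of the wired walk of Theorem \ref{thm:LS} which hit $A$. Start them at this hitting time and index them by the time spent at $\partial$. By reversibility they form a reference process. So $\tau_R\le\tau_R^*$, with equality when the last visited vertex is in $B$. By Theorem \ref{thm:LS}, there are $u_0,\kappa,R_0>0$ such that
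\begin{equation}\label{eq:seed}
f_R(\theta(R)-u_0)\le e^{-2\kappa}\quad\text{and}\quad f_R(\theta(R)+u_0)\ge\tfrac12\qquad(R\ge R_0).
\end{equation}
Note also that $0\le\theta(20R)-\theta(R)\le4$.

\emph{Left tail.} Let $u_{i+1}=u_i+v_i+4$ with $v_i=C_12^{i/2}$, and let
\[
a_i=\sup_{R\ge20^iR_0}f_R(\theta(R)-u_i).
\]
Lemma \ref{lem:two} gives $a_{i+1}\le a_i^2+Ce^{-cv_i^2}$. Choose $C_1$ so that the last term is at most $(e^{-\kappa}-e^{-2\kappa})e^{-\kappa2^{i+1}}$ for all $i$. By \eqref{eq:seed} and induction, $a_i\le e^{-\kappa(2^i+1)}$. Also $u_i\asymp2^{i/2}$.

Given $u_0\le u\le\theta(R)$, take the largest $i$ with $u_i\le u$. Then $i\le C\log\log R$, so $R\ge20^iR_0$ when $R$ is large. This proves \eqref{eq:left}, which is trivial for the other values of $u$.

\emph{Right tail.} Let $b(u)=\sup_{R\ge R_0}(1-f_R(\theta(R)+u))$. Since $1-\sqrt{1-x}\le2x/3$ for $0\le x\le3/4$, Lemma \ref{lem:two} gives
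\[
b(u+v+4)\le\tfrac23\big(b(u)+Ce^{-cv^2}\big)
\]
whenever the bracket is at most $3/4$. Now let $u_{i+1}=u_i+v_i+4$, where $v_i$ solves $Ce^{-cv_i^2}=\frac1{16}(\frac34)^i$. By \eqref{eq:seed} and induction, $b(u_i)\le\frac12(\frac34)^i$. As $u_i\le C(1+i)^{3/2}$, we obtain \eqref{eq:right}.
\end{proof}

\section{Decoupling of the cells}\label{sec:decoupling}

In this section $N\ge24R$. We consider the grid $Q_1,\dots,Q_n$ of scale $R$, and place a cell of scale $R$ in the middle of each rectangle. Objects attached to the $i$-th cell carry the index $i$. Note that $n\asymp N^2/R^2$. The event $\mathcal O=\{X_0\notin\bigcup_iU_i\}$ has probability at least $1/2$.

\begin{proposition}\label{prop:decoupling}
The walk can be coupled with independent copies $\tau^1,\dots,\tau^n$ of $\tau_R$ so that for all $b\ge1$,
\[
\prob\Big(\mathcal O,\ \cov\le tN^2,\ \sum_{i=1}^n(\tau^i-\bar\ell_i)_+>Cb\,n\sqrt t\Big)\le e^{-bn}.
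\]
\end{proposition}

\begin{proof}
Let $T=tN^2$ and use the coupling of Lemma \ref{lem:coupling}. Let $\tau^i$ be the level at which the $i$-th reference process covers $B_i$. Each visit of the walk to $U_i$ contains at most one excursion. We define $\nu_i$ from the excursions contained in visits which begin before time $T$. On $\mathcal O\cap\{\cov\le T\}$ we have $\tau^i\le\bar\ell_i+\delta_i(\bar\ell_i)$ for all $i$. By Markov's inequality, it is thus enough to prove
\begin{equation}\label{eq:sumdelta}
\E\exp\Big(\frac1{C_0\sqrt t}\sum_i\delta_i(\bar\ell_i)\Big)\le e^{Cn}.
\end{equation}
Fix a segment $I$, translated to each cell, and signs $\sigma_i\in\{-1,1\}$. Put $\lambda=t^{-1/2}\le1/4$ and
\[
Y=\sum_i\sigma_i\big(\nu_i(I)-\bar\ell_i\,\mathsf e(I)\big).
\]
By Jensen's inequality for $\Av_I$ and a sum over the $2^n$ choices of signs, \eqref{eq:sumdelta} follows from $\E e^{\lambda Y}\le e^{Cn}$. We prove this in two steps.
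\medskip

\emph{Step 1.} Index the visits to $\bigcup_iU_i$ by the time spent outside this set. While the walk sits at $x\in\partial U_i$, visits containing an excursion that starts in $I$ occur at rate $\eta^i_I(x)$. Let
\[
\beta_i=\E e^{2\lambda\sigma_i\xi_1}-1=\frac{2\lambda\sigma_i}{1-2\lambda\sigma_i}.
\]
Stop the exponential martingale of this marked point process at the index corresponding to time $T$, including the visit in progress. We get
\[
\E\exp\Big(\sum_i\big(2\lambda\sigma_i\nu_i(I)-\beta_i\langle\eta_I^i,\ell_T\rangle\big)\Big)\le1.
\]
By the Cauchy--Schwarz inequality,
\[
\big(\E e^{\lambda Y}\big)^2\le\E e^{\langle\Psi,\ell_T\rangle},\qquad\Psi:=\sum_i\Big(\beta_i\eta_I^i-2\lambda\sigma_i\,\mathsf e(I)\frac{\mathbf 1_{Q_i}}{|Q_i|}\Big).
\]
The starting point is uniform, so the Feynman--Kac formula bounds the right hand side by $e^{T\Lambda}$, where
\[
\Lambda=\sup_{\|f\|_2=1}\Big(\langle\Psi,f^2\rangle-\tfrac14\|\nabla f\|_2^2\Big).
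\]

\emph{Step 2.} Let $\psi$ be a function on $Q_i$ with average $\bar\psi$. We claim that
\begin{equation}\label{eq:trace}
\big|\langle\eta^i_I,\psi\rangle-\mathsf e(I)\bar\psi\big|\le\frac CR\sum_{x\in\partial U_i}|\psi(x)-\bar\psi|\le\frac CR\sum_{\text{edges of }Q_i}|\nabla\psi|.
\end{equation}
The first inequality follows from Lemma \ref{lem:hit}. For the second, associate with $x\in\partial U_i$ the row or the column of $Q_i$ through $x$, whichever is closer to the radial direction. Each line is used a bounded number of times. Moreover, $|\psi(x)-\bar\psi|$ is at most the sum of $|\nabla\psi|$ along the line plus the average of $|\psi-\bar\psi|$ over it. The Poincar\'e inequality $\sum_{Q_i}|\psi-\bar\psi|\le CR\sum|\nabla\psi|$ completes the proof of \eqref{eq:trace}.

Apply \eqref{eq:trace} to $\psi=f^2$ with $\|f\|_2=1$. We have $\sum|\nabla(f^2)|\le C\|\nabla f\|_2$, $|\beta_i|\le C\lambda$ and $|\beta_i-2\lambda\sigma_i|\le C\lambda^2$. Hence
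\[
\langle\Psi,f^2\rangle\le\frac{C\lambda}R\|\nabla f\|_2+\frac{C\lambda^2}{R^2}.
\]
So $\Lambda\le C\lambda^2/R^2$, and $T\Lambda\le CN^2/R^2\le Cn$.
\end{proof}

\section{Flattening of the local times}\label{sec:flatten}

In this section and the next, $L=L(t)$ and $M=N/L\ge100$. Take a maximal set of points $y_i\in\T_N$ with mutual distances at least $L/2$, and consider the cells of scale $L$ centred at these points. There are at most $CM^2$ of them, and the discs $B_i$ cover the torus.

The \emph{deficit} $r_i(T)$ of the $i$-th cell is the smallest integer $u\ge0$ with the following property: with probability at least $1/2$, a family of $\lceil u\sqrt t\rceil$ independent paths of law $m/|m|$ visits all the sites of $B_i$ that the walk has not visited by time $T$. It is a function of the trajectory, it decreases when the range grows, and it vanishes exactly when $B_i$ is covered. It measures by how much the square root of the local times has to be raised in the cell.

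Let $n_0=\lfloor t|\mathsf e|/4\rfloor\asymp t$. For a set $\Bc$ of cells and nonnegative integers $\mathbf u=(u_i)_{i\notin\Bc}$, define the event
\[
F(T,\mathbf u,\Bc):=\bigcap_{i\notin\Bc}\big\{r_i(T)\le u_i,\text{ and at least $n_0$ excursions in cell $i$ are completed by time }T\big\}.
\]
Let $\eps_0\in(0,1)$ be a constant, to be fixed in Proposition \ref{prop:repair}. We call a deterministic triple $(T,\mathbf u,\Bc)$ \emph{$b$-admissible} if
\begin{equation}\label{eq:adm}
\max_iu_i\le\eps_0\sqrt t,\qquad t|\Bc|+\sum_iu_i^2\le bM^2,\qquad\prob(F(T,\mathbf u,\Bc))\ge e^{-bM^2}.
\end{equation}

\begin{proposition}\label{prop:almost}
For each $\eps_0$ there exists $b$ such that, for all large $t$ and all $M\ge100$, some triple $(tN^2,\mathbf u,\Bc)$ is $b$-admissible.
\end{proposition}

We now define the self-repelling walk used in the proof. Let $K$ be the convolution operator on $\T_N$ with Fourier multiplier
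\[
\widehat K(0)=0,\qquad\widehat K(p)=\frac1{t\,L|p|\,(1+L|p|)^2},\quad p\in\Big(\frac{2\pi}N\Z\Big)^2\cap(-\pi,\pi]^2,\ p\neq0.
\]
It is invertible on the space $H$ of functions with zero average. Let $\varphi(a)=a+\sqrt{1+a^2}$. Under the law $\Q$:
\begin{enumerate}
\item[--] $X_0$ is uniform, and $V_0$ is an independent centred Gaussian element of $H$ with covariance $K(-2\Delta)^{-1}$;
\item[--] the potential at time $s$ is $V_s=V_0+K\ell_s$;
\item[--] the walk jumps from $x$ to a neighbour $x'$ at rate $\frac14\varphi(V_s(x)-V_s(x'))$.
\end{enumerate}
The potential grows at most linearly, so there is no explosion.

For $W\subset\T_N$, let $\Q^W$ be defined in the same way, except that all jumps from sites of $W$ have rate $1/4$. Under $\Q^{\T_N}$ the walk has law $\prob$. Let $T=tN^2$ and
\[
\Ec_W:=\int_0^T\indic{X_s\in W}\,\alpha_s\,ds,\qquad\alpha_s:=\frac14\sum_{x'\sim X_s}\big(\varphi(V_s(X_s)-V_s(x'))-1\big)^2.
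\]
The next lemma is proved in Appendix \ref{app:stat}. Its first part adapts \cite{TTV,HTV}.

\begin{lemma}\label{lem:stat}
(i) Under $\Q$, the pair $(X_s,V_s)$ has the law of $(X_0,V_0)$ for all $s\ge0$.

(ii) For every event $E$ depending on the process up to time $T$, and every $a\ge0$,
\[
\Q(E,\ \Ec_W\le a)^2\le e^a\,\Q^W(E).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:almost}]
We first show that the local times are flat under $\Q$. We then bound the deficit of one cell when the repulsion is switched off near it. Finally we return to $\Q$, and then to $\prob$.
\medskip

\emph{Step 1.} Fix a smooth, nonnegative, nonzero radial function $\chi$ supported in the unit disc. Let $\rho$ be the probability kernel on the lattice proportional to $\chi(\cdot/L)$. Since $\|\Delta\rho\|_1\le CL^{-2}$, we have $|\widehat\rho(p)|\le C(1+L|p|)^{-2}$. The multiplier of $-\Delta$ is of order $|p|^2$, and
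\[
\frac1{N^2}\sum_{p\ne0}\frac1{|p|(1+L|p|)^2}\le\frac CL.
\]
Consequently, for neighbours $x\sim x'$,
\begin{gather*}
\operatorname{Var}\big(V_0(x)-V_0(x')\big)\le\frac C{N^2}\sum_{p\neq0}\widehat K(p)\le\frac C{tL^2},\\
\operatorname{Var}\big(\rho*K^{-1}V_0(x)\big)\le\frac C{N^2}\sum_{p\neq0}\frac{|\widehat\rho(p)|^2}{|p|^2\widehat K(p)}\le Ct.
\end{gather*}
Now $\ell_T-t=K^{-1}V_T-K^{-1}V_0$. By Lemma \ref{lem:stat} (i), $\rho*\ell_T(x)-t$ is therefore a difference of two centred Gaussian variables of variance at most $Ct$. Thus
\begin{equation}\label{eq:gauss}
\E_\Q\exp\big(c\,(\rho*\ell_T(x)-t)^2/t\big)\le C.
\end{equation}
Since $|\varphi(a)-1|\le2|a|$, stationarity also gives, for any set $W$,
\begin{equation}\label{eq:alpha}
\E_\Q\int_0^T\indic{X_s\in W}\,\alpha_s^j\,ds\le C\,t|W|\,(tL^2)^{-j},\qquad j\in\{1,8\}.
\end{equation}

Fix a cell with centre $y$, let $W=D(y,10L)$, and let $1\le u\le\sqrt t$ be an integer. For a small constant $\eps$ chosen below and a large constant $C_1$, define the good event
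\[
\Gc_u:=\Big\{\frac1{|\partial U|}\sum_{x\in\partial U}|\rho*\ell_T(x)-t|\le\eps u\sqrt t\Big\}\cap\Big\{\sum_{x\in W}\ell_T(x)\le C_1tL^2\Big\}.
\]
The last sum is at most the sum of $\rho*\ell_T$ over $D(y,11L)$. So \eqref{eq:gauss} and Jensen's inequality give the first bound in
\begin{equation}\label{eq:good}
\Q(\Gc_u^c)\le Ce^{-c\eps^2u^2},\qquad\Q(\Gc_u,\ \Ec_W>\sqrt u)\le Cu^{-4}.
\end{equation}
For the second, H\"older's inequality shows that on $\Gc_u$,
\[
\Ec_W^8\le(C_1tL^2)^7\int_0^T\indic{X_s\in W}\alpha_s^8\,ds.
\]
The right hand side has bounded expectation by \eqref{eq:alpha}.
\medskip

\emph{Step 2.} Let $E_u$ be the event that, at time $T$, the cell has deficit larger than $u$ or fewer than $n_0$ completed excursions. We claim that, if $\eps$ is small enough,
\begin{equation}\label{eq:local}
\Q^W(E_u\cap\Gc_u)\le Ce^{-cu^{2/3}}.
\end{equation}
We work under $\Q^W$, where the walk is simple in $W$. Apply Lemma \ref{lem:coupling} to the excursions completed by time $T$.

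Call \emph{passage $0$} the trajectory until it is first outside $W$. For $j\ge1$, passage $j$ runs from the next entrance into $D(y,8L)$ to the following exit from $W$. Only the passages contribute to $\nu(I)$ and to $\langle\eta_I,\rho*\ell_T\rangle$. Let $d_j(I)$ be the difference between the contributions of the whole of passage $j$ to these two quantities. Both contributions are bounded by a variable $Z_j$, equal to the total weight of the excursions in the passage plus $CL^{-2}$ times its duration. Given the past, $Z_j$ has a uniformly exponential tail. We set $d_j=Z_j=0$ if passage $j$ does not occur.

If $j\ge1$ and the passage starts at $w$, the conditional mean of $d_j(I)$ is
\[
\sum_x\eta_I(x)\big(G_W(w,x)-\rho*G_W(w,\cdot)(x)\big)=O(1/L).
\]
Indeed, by the expansion of the potential kernel, $G_W(w,\cdot)$ is within $O(L^{-2})$ of a bounded continuum harmonic function on the disc of radius $6L$ around $y$. The estimate then follows from the mean value property, as $\chi$ is radial.

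Each passage $j\ge1$ lasts at least $L^2$ with conditional probability at least $c$. Hence, for $J=\lceil C_2t\rceil$ with $C_2$ large, the probability that $\Gc_u$ holds and that passage $J$ is completed before time $T$ is at most $e^{-ct}$. If it is not completed, then
\[
\big|\nu(I)-\langle\eta_I,\rho*\ell_T\rangle\big|\le S(I):=\max_{k\le J}\Big|\sum_{j=1}^kd_j(I)\Big|+2\max_{j\le J}Z_j.
\]
The last term accounts for passage $0$ and for the passage in progress at time $T$. The total drift of the sum is $O(t/L)=O(1)$. Doob's inequality for the exponential of the centred sum, and a union bound for the maximum of the $Z_j$, give $\E\exp(S(I)/\sqrt t)\le C$. By Jensen's inequality, $\Av_IS(I)\le\eps u\sqrt t$ outside an event of probability $Ce^{-\eps u}$.

On $\Gc_u$, Lemma \ref{lem:hit} gives $|\langle\eta_I,\rho*\ell_T\rangle-t\,\mathsf e(I)|\le C\eps u\sqrt t$. We have shown that on $\Gc_u$, outside an event of probability $Ce^{-c\eps u}$,
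\begin{equation}\label{eq:deltasmall}
\delta(t)\le C_3\eps u\sqrt t,
\end{equation}
where $C_3$ does not depend on $\eps$.

If $\eps$ is small, \eqref{eq:deltasmall} implies $\nu(\Gamma)\ge t|\mathsf e|/2\geq 2n_0$. The sum of the first $n_0$ weights reaches $2n_0$ with probability at most $e^{-ct}$. This takes care of the number of excursions.

Next, \eqref{eq:deltasmall} implies that the walk visits all the sites of $B$ visited by $\Pi_s$, where $s=t-C_3\eps u\sqrt t$. Let $s'=s+u\sqrt t/(2|m|)$. The paths with level in $(s,s']$ are independent of $\Pi_s$, and there are at most $u\sqrt t$ of them with probability at least $1/2$. So, given that the set left unvisited by $\Pi_s$ has deficit larger than $u$, we have $\tau_L>s'$ with probability at least $1/4$. The former event therefore has probability at most $4\prob(\tau_L>s')$. If $\eps$ is small, then $s'\ge t+cu\sqrt t$, and hence $\sqrt{s'}\ge\theta(L)+cu-C$. Now \eqref{eq:right} yields \eqref{eq:local}.
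\medskip

\emph{Step 3.} By \eqref{eq:good}, \eqref{eq:local} and Lemma \ref{lem:stat} (ii),
\[
\Q(E_u)\le Ce^{-cu^2}+Cu^{-4}+\big(Ce^{\sqrt u-cu^{2/3}}\big)^{1/2}\le Cu^{-4},\qquad1\le u\le\sqrt t.
\]
Call a cell bad if $E_u$ holds for $u=\lfloor\eps_0\sqrt t\rfloor$, and let
\[
\Sigma:=t\,\#\{\text{bad cells}\}+\sum_{i\text{ not bad}}r_i(T)^2.
\]
Then $\E_\Q\Sigma\le CM^2$. Also $\E_\Q\Ec_{\T_N}\le CM^2$ by \eqref{eq:alpha}. So both variables are at most $C_4M^2$ with $\Q$-probability at least $1/2$. Lemma \ref{lem:stat} (ii) with $W=\T_N$ gives
\[
\prob(\Sigma\le C_4M^2)\ge\tfrac14e^{-C_4M^2}.
\]
On this event, the set of bad cells and the deficits of the other cells take at most $e^{CM^2}$ values. The most likely value provides an admissible triple.
\end{proof}

\section{Insertion of loops}\label{sec:insert}

Split the cells of Section \ref{sec:flatten} into a bounded number of \emph{classes}, so that two centres in the same class are at distance at least $10L$. The following proposition removes the deficits of one class.

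\begin{proposition}\label{prop:repair}
There exists $\eps_0\in(0,1)$ with the following property. For each $b$ there exists $b'$ such that, if $(T,\mathbf u,\Bc)$ is $b$-admissible and $\mathcal C$ is a class, then
\[
(T+b'\sqrt tN^2,\ \mathbf u',\ \Bc')
\]
is $b'$-admissible for some $\Bc'\supset\Bc$, where $u_i'=u_i\indic{i\notin\mathcal C}$ for $i\notin\Bc'$.
\end{proposition}

We first describe the operation on one excursion. For $x\in\Gamma^+$, define a measure on loops by
\[
\mu_x:=\int_0^\infty\prob_x\big((X_s)_{s\le a}\in\cdot\ ;\ X_a=x,\ X[0,a]\subset U,\ X[0,a]\cap A\ne\varnothing\big)\,da.
\]
The \emph{core} of a path is the sequence of sites it visits from its first to its last visit to $A$.

An excursion is \emph{slow} if it stays within distance $L/2$ of its starting point during its first $L^2$ units of time. The probability $q_0$ of this event does not depend on the starting point, and $q_0\ge c$.

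To \emph{enlarge} a slow excursion, choose $s$ uniformly in $[0,L^2]$, and insert at time $s$ a loop of law $\mu_x/|\mu_x|$, where $x$ is the position at time $s$. Enlarging an excursion which is not slow leaves it unchanged. In both cases the endpoints are preserved. The next lemma is proved in Appendix \ref{app:loops}.

\begin{lemma}\label{lem:loops}
(i) For $x\in\Gamma^+$ we have $|\mu_x|\asymp1$. Under $\mu_x/|\mu_x|$ the mean duration is at most $CL^2$, and the law of the core is at least $c$ times its law under $m/|m|$.

(ii) The law of an enlarged excursion started at $w\in\Gamma$ has a density $\psi_w$ with respect to the law of an ordinary one, and $\E_w[\psi_w^2]\le C$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:repair}]
We write $C_b$ for constants which depend on $b$.
\medskip

\emph{Step 1.} Call a cell of $\mathcal C$ \emph{fast} if fewer than $q_0n_0/2$ of its first $n_0$ excursions are slow. The discs $U_i$, $i\in\mathcal C$, are disjoint. By the strong Markov property, the cells of $\mathcal C$ are thus fast independently, each with probability at most $e^{-ct}$.

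The probability that more than $C_bM^2/t$ cells are fast is at most $2^{CM^2}e^{-cC_bM^2}$. For a suitable $C_b$ this is less than $\frac12e^{-bM^2}$. The set of fast cells takes at most $2^{CM^2}$ values. Hence there is a deterministic $\Bc'\supset\Bc$, with $t|\Bc'|\le C_bM^2$, for which the event
\[
F_1:=F(T,\mathbf u,\Bc)\cap\{\text{no cell of $\mathcal C\setminus\Bc'$ is fast}\}
\]
has probability at least $e^{-C_bM^2}$.
\medskip

\emph{Step 2.} For each $i\in\mathcal C\setminus\Bc'$, enlarge each of the first $n_0$ excursions in cell $i$ independently with probability
\[
p_i:=\frac{u_i}{\eps_0\sqrt t}\le1.
\]
Let $\widetilde\prob$ be the law of the resulting trajectory. An inserted loop stays in its disc $U_i$, so the excursions in the cells of $\mathcal C$ keep their ranks and their endpoints. Under $\widetilde\prob$ the process is therefore a simple random walk, except that each of the above excursions is drawn, given the past, with density $1+p_i(\psi_w-1)$.

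By Lemma \ref{lem:loops} (ii), and since $\psi_w$ has mean one, this density has second moment at most $1+Cp_i^2$. Conditioning successively on the past, we obtain
\begin{equation}\label{eq:chi}
\E\Big[\Big(\frac{d\widetilde\prob}{d\prob}\Big)^2\Big]\le\prod_i(1+Cp_i^2)^{n_0}\le\exp\Big(C\eps_0^{-2}\sum_iu_i^2\Big).
\end{equation}

\emph{Step 3.} Condition on an original trajectory in $F_1$. Consider $i\in\mathcal C\setminus\Bc'$ with $u_i\ge1$. By Lemma \ref{lem:loops} (i), we can mark each inserted loop independently with a fixed probability $c$, in such a way that the cores of the marked loops are independent with the law of the core under $m/|m|$.

The cell is not fast, so the number of marked loops is binomial with mean at least
\[
c\,q_0n_0p_i/2\ge c'u_i\sqrt t/\eps_0.
\]
We fix $\eps_0$, independently of $b$, so that this mean is at least $2\lceil u_i\sqrt t\rceil$. There are then at least $\lceil u_i\sqrt t\rceil$ marked loops with probability at least $3/4$. By definition of the deficit, they visit all the remaining sites of $B_i$ with probability at least $3/8$.

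By Markov's inequality, the loops inserted in the cell have total duration at most $Cu_i\sqrt tL^2$ with probability at least $7/8$. Both events thus hold with probability at least $1/4$, and they do so independently for different cells.

Suppose they hold in all these cells. The total duration of the loops is at most $C\sqrt tL^2\sum_iu_i\le C_b\sqrt tN^2$, and on $F_1$ they are all inserted before time $T$. Inserting loops decreases neither the range nor the number of completed excursions in any cell, of any class. So the new trajectory belongs to $F':=F(T+C_b\sqrt tN^2,\mathbf u',\Bc')$, and
\[
\widetilde\prob(F')\ge4^{-CM^2}\prob(F_1).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:chi},
\[
\prob(F')\ge\widetilde\prob(F')^2e^{-C_bM^2}\ge e^{-C_b'M^2}.
\]
The event $F$ increases with its time parameter, so any large enough $b'$ is suitable.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

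\begin{proof}[Proof of Theorem \ref{th:main}]
It is enough to treat $t\ge t_0$ for a large constant $t_0$. Indeed, for $1\le t\le t_0$ the upper bound follows by monotonicity. The lower bound follows because the walk completes a given Hamiltonian path by time $N^2$ with probability at least $c4^{-N^2}$.
\medskip

\emph{Upper bound.} Use the grid of scale $R=aL(t)$, where $a\ge1$ is a constant chosen below. We have $\sum_i\bar\ell_i\le nt(1+C/R)\le n(t+C)$. Apply Proposition \ref{prop:decoupling} with $b=1$. On $\mathcal O\cap\{\cov\le tN^2\}$, outside an event of probability $e^{-n}$,
\[
\frac1n\sum_i\sqrt{\tau^i}\le\Big(\frac1n\sum_i\tau^i\Big)^{1/2}\le\big(t+C\sqrt t\big)^{1/2}\le\sqrt t+C_1.
\]
By \eqref{eq:left}, $\E e^{-\sqrt{\tau_R}}\le C_2e^{-\theta(R)}$. Neither $C_1$ nor $C_2$ depends on $a$. By independence,
\[
\prob\Big(\frac1n\sum_i\sqrt{\tau^i}\le\sqrt t+C_1\Big)\le\big(C_2e^{\sqrt t+C_1-\theta(R)}\big)^n.
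\]
Since $\theta(R)\ge\sqrt t+c\log a-C$, we can fix $a$ so that this is at most $e^{-n}$. The law of $\cov$ does not depend on $X_0$, and $\prob(\mathcal O)\ge1/2$. Hence $\prob(\cov\le tN^2)\le4e^{-n}$. As $n\asymp N^2/L(t)^2$, the upper bound follows when $N/L(t)$ is large enough.
\medskip

\emph{Lower bound.} Start from Proposition \ref{prop:almost} and apply Proposition \ref{prop:repair} to each class in turn. We obtain a time $T'\le(t+C\sqrt t)N^2$ and a deterministic set $\Bc$ of at most $CM^2/t$ cells such that
\[
\prob\big(B_i\text{ is covered by time $T'$ for all }i\notin\Bc\big)\ge e^{-CM^2}.
\]

It remains to cover the cells of $\Bc$. The graph joining centres at distance at most $2L$ is connected. Starting from a cell whose disc $B$ contains $X_{T'}$, tour this graph in at most $CM^2$ steps. Pause for $J=\lceil C_3t\rceil$ additional steps at each cell of $\Bc$. The tour still has at most $CM^2$ steps. Require that, for each $j$, the walk be in the disc $B$ of the $j$-th cell of the tour at time $T'+jL^2$. This has conditional probability at least $e^{-CM^2}$.

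Given the positions at these times, the pieces of the walk are independent bridges. A bridge of duration $L^2$ between two points of $B$ visits a given site of $B$ with probability at least $c/\log L$. Indeed, the walk hits this site before time $L^2/2$ with probability at least $c/\log L$, and the transition probabilities within $B$ at times in $[L^2/2,L^2]$ are of order $L^{-2}$.

The $J$ bridges of a pause therefore fail to cover $B$ with probability at most $CL^2e^{-cJ/\log L}$. Since $(\log L)^2\le Ct$, this is at most $1/2$ for $C_3$ large. Different pauses are conditionally independent, and the tour takes time at most $CN^2$. We conclude that
\[
\prob\big(\cov\le(t+C_4\sqrt t)N^2\big)\ge\exp\big(-CN^2/L(t)^2\big).
\]
Applying this with $t-C_4\sqrt t$ in place of $t$ finishes the proof, because $cL(t)\le L(t-C_4\sqrt t)\le L(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flat}]
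For bounded $t$ the sum is bounded deterministically, so we assume that $t$ is large. Take $R=L=L(t)$ and $b\ge1$. In the coupling of Proposition \ref{prop:decoupling},
\[
(t-\bar\ell_i)_+\le2\sqrt t\,\big(\sqrt t-\sqrt{\tau^i}\big)_++(\tau^i-\bar\ell_i)_+.
\]
By \eqref{eq:left}, the variables $\exp((\sqrt t-\sqrt{\tau^i})_+)$ have bounded mean, and they are independent. So $\sum_i(\sqrt t-\sqrt{\tau^i})_+\le Cbn$ outside an event of probability $e^{-bn}$.

Since $\sum_i|Q_i|(\bar\ell_i-t)=0$ and the areas are comparable, $\sum_i|\bar\ell_i-t|\le C\sum_i(t-\bar\ell_i)_+$. Therefore
\begin{equation}\label{eq:flatO}
\prob\Big(\mathcal O,\ \cov\le tN^2,\ \sum_i|\bar\ell_i-t|>Cbn\sqrt t\Big)\le2e^{-bn}.
\end{equation}

We now remove $\mathcal O$. With the same grid, \eqref{eq:flatO} also holds with $t+L^2/N^2$ in place of $t$. On $\mathcal O$, the law of $X_{L^2}$ dominates $c$ times the uniform law. Discarding the first $L^2$ units of time changes $\sum_i|\bar\ell_i-t|$ by at most a constant. By the Markov property at time $L^2$,
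\[
\prob\Big(\cov\le tN^2,\ \sum_i|\bar\ell_i-t|>Cbn\sqrt t\Big)\le Ce^{-bn}.
\]
Divide by the lower bound of Theorem \ref{th:main} and take $b$ large. The theorem follows from $|\sqrt{\bar\ell_i}-\sqrt t|\le|\bar\ell_i-t|/\sqrt t$.
\end{proof}

We finally justify the discrete time statement of Remark \ref{rem:discrete}. The numbers of jumps by the times $(t\pm1)N^2$ differ from their means by $N^2$ or more with probability at most $Ce^{-cN^2/t}$. For large $t$ this is negligible compared with $e^{-CN^2/L(t)^2}$, and $L(t\pm1)\asymp L(t)$. Bounded values of $t$ are handled as in the proof of Theorem \ref{th:main}.

\appendix

\section{Proof of Lemma \ref{lem:stat}}\label{app:stat}

(i) Fix a time $S$. With respect to Lebesgue measure on $H$, the density of $V_0$ is proportional to
\[
\pi(V)=\exp\big(-\langle V,(-\Delta)K^{-1}V\rangle\big).
\]
Since $\frac d{ds}V_s=K\mathbf 1_{\{X_s\}}$, we have
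\begin{equation}\label{eq:pi}
\pi(V_S)=\pi(V_0)\exp\Big(2\int_0^S\Delta V_s(X_s)\,ds\Big).
\end{equation}
The total jump rate in the state $(x,V)$ is $-\Delta V(x)+h(x,V)$, where
\[
h(x,V)=\frac14\sum_{x'\sim x}\sqrt{1+(V(x)-V(x'))^2}
\]
is even in $V$. Consider the measure which is Lebesgue on $V_0$ and on the jump times, and counting on the sequence of sites. With respect to it, the process on $[0,S]$ has density proportional to
\begin{equation}\label{eq:density}
\pi(V_0)\,\exp\Big(\int_0^S\big(\Delta V_s(X_s)-h(X_s,V_s)\big)ds\Big)\prod_{\text{jumps }s}\tfrac14\varphi\big(V_s(X_{s-})-V_s(X_s)\big).
\end{equation}
Now apply the involution $(X_s,V_s)\mapsto(X_{S-s},-V_{S-s})$. It respects the relation $V_s=V_0+K\ell_s$. It preserves the reference measure, since it reverses the path and sends $V_0$ to $-V_0-K\ell_S$. It leaves the product and the integral of $h$ unchanged. It replaces the remaining factor $\pi(V_0)e^{\int\Delta V}$ by $\pi(V_S)e^{-\int\Delta V}$, which is the same by \eqref{eq:pi}.

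So \eqref{eq:density} is invariant, and $(X_S,-V_S)$ has the law of $(X_0,V_0)$. As the law of $V_0$ is symmetric, (i) follows.
\medskip

(ii) Write $\varphi_s(x')=\varphi(V_s(X_{s-})-V_s(x'))$. Up to time $T$, the density of $\Q$ with respect to $\Q^W$ is
\[
Z=\exp\Big(-\int_0^T\indic{X_s\in W}\frac14\sum_{x'\sim X_s}(\varphi_s(x')-1)\,ds\Big)\prod_{\text{jumps from }W}\varphi_s(X_s).
\]
Since $2(\varphi-1)+(\varphi-1)^2=\varphi^2-1$, the variable $Z^2e^{-\Ec_W}$ is the same expression with $\varphi^2$ in place of $\varphi$. It is thus the density of another jump process, and has mean one under $\Q^W$. Hence $\E_{\Q^W}[Z^2\indic{\Ec_W\le a}]\le e^a$, and (ii) follows from the Cauchy--Schwarz inequality. \qed

\section{Proof of Lemma \ref{lem:loops}}\label{app:loops}

(i) Let $\omega$ be a nearest-neighbour path in $U$ with $j$ steps, from $z\in A$ to $z'\in A$. The $m$-measure of the paths with core $\omega$ is $e_A(z)4^{-j}e_A(z')$. Reversing the part of a loop after its last visit to $A$, we see that the $\mu_x$-measure of the loops with core $\omega$ is
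\[
g(x,z)e_A(z)\,4^{-j}\,e_A(z')g(x,z').
\]
By \eqref{eq:g}, the two measures on cores are comparable. This proves the claims on the mass and on the core. The integral of the duration under $\mu_x$ is at most $\sum_{x'}G_U(x,x')^2\le CL^2$, by \eqref{eq:green}.
\medskip

(ii) For an excursion of duration $\zeta$, let
\[
\mathcal J:=\frac1{L^2}\iint_{0<s<s'<\zeta}\indic{X_s=X_{s'}\in\Gamma^+,\ X[s,s']\cap A\neq\varnothing}\,ds\,ds'.
\]
Write $X\oplus_s\omega$ for the path $X$ with the loop $\omega$ inserted at time $s$. By the Markov property at times $s$ and $s'$, every nonnegative functional $\Phi$ satisfies
\[
\E_w\Big[\frac1{L^2}\int_0^\zeta ds\,\indic{X_s\in\Gamma^+}\int\mu_{X_s}(d\omega)\,\Phi(X\oplus_s\omega)\Big]=\E_w[\mathcal J\,\Phi(X)].
\]
A slow excursion stays in $\Gamma^+$ until time $L^2$, and $|\mu_x|\ge c$ on $\Gamma^+$. Hence $\psi_w$ exists and $\psi_w\le1+C\mathcal J$.

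To bound $\E_w\mathcal J^2$, consider two time intervals, which carry loops based at $x$ and $x'$. By symmetry we may assume that the loop at $x$ starts first. The intervals are disjoint, nested or crossing, and these three cases give the three terms in
\[
\E_w\mathcal J^2\le\frac2{L^4}\sum_{x,x'\in\Gamma^+}G_U(w,x)\Big(|\mu_x|\,G_U(x,x')\,|\mu_{x'}|+G_U(x,x')^2|\mu_{x'}|+G_U(x,x')^3\Big).
\]
By (i) and \eqref{eq:green}, the right hand side is bounded. \qed

\end{document}
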